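\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On factorizations and isotopies for logarithmic spirals in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We solve the Freedman--He problem of factoring the logarithmic spiral in every dimension $n\geq 3$, with no restriction on the form of the factors. The planar spiral of rate $k$ has two natural extensions to $\R^n$, and the answers for them are opposite. If the map winds around a subspace of codimension $2$, then the number of factors of small bi-Lipschitz distortion is linear in $k$, and we obtain the asymptotically sharp constant. If it winds around a point, then this number is logarithmic. We also show that the first map is not the time-1 map of any Lipschitz vector field. In particular, bi-Lipschitz homeomorphisms of $\R^3$ that preserve orientation need not factor into maps that are Lipschitz-close to the identity.

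\vspace{0.2cm}

\noindent{\bf MSC-class:} 30C65, 51F30, 57S05.

\vspace{0.5cm}

A homeomorphism of $\R^n$ is {\em $\alpha$-bi-Lipschitz} if both it and its inverse are $\alpha$-Lipschitz; the least such $\alpha$ is its {\em distortion}. An old problem asks whether a bi-Lipschitz homeomorphism $f$ splits into factors of distortion close to $1$, and how many of them are needed. Denote by $N_\alpha(f)$ the least number of $\alpha$-bi-Lipschitz homeomorphisms whose composition is $f$. If $f$ has distortion $L$, then obviously $N_\alpha(f)\geq \log L/\log\alpha$, and on the line this is essentially an equality. Freedman and He \cite{FH} discovered that the plane is very different. The logarithmic spiral
$$s_k(z):=z\,e^{ik\log|z|}, \qquad z\in\C,$$
has distortion of order $|k|$, yet it requires at least $|k|/\sqrt{\alpha^2-1}$ factors. This phenomenon is related to John's rotation problem \cite{john}, and was further studied by Gutlyanski\u{\i} and Martio \cite{GM}. The optimal bound $|k|/(\alpha-\alpha^{-1})$ for arbitrary planar factors is due to Astala, Iwaniec, Prause and Saksman \cite{AIPS}.

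Less is known in space. Gutlyanski\u{\i} and Martio obtained a counterpart of the Freedman--He theorem for a special class of volume-preserving maps of the 3-ball, and He and Liu \cite{HL} used spirals to produce quasiconformal maps with no minimal factorization. Factorizations are known to exist for $C^1$ diffeomorphisms of spheres \cite{FM} and, for general bi-Lipschitz maps, outside sets of small measure \cite{DRS}; see also \cite{mcmillan} for obstructions on closed manifolds of dimension at least $5$. However, as far as we know, the order of growth of $N_\alpha$ for the spirals themselves had not been determined when arbitrary factors are allowed. The difficulty is that the planar arguments count turns around a point, and in space turns can be undone.

The goal of this work is to settle this question. Throughout, $n\geq 3$, and we write points of $\R^n=\C\times\R^{n-2}$ as $x=(z,t)$. The subspace $\Lambda:=\{0\}\times\R^{n-2}$ will be called the {\em axis}. The map $s_k$ extends to the {\em axial spiral} and to the {\em radial spiral}, respectively defined by
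$$S_k(z,t):=\big(z\,e^{ik\log|z|},\,t\big) \qquad\mbox{ and }\qquad R_k(z,t):=\big(z\,e^{ik\log|x|},\,t\big).$$
Both preserve volume, and both have the same distortion as $s_k$. Our first result, proved in \S\ref{section-twist}, says that the extra dimensions are of almost no help for the axial spiral.

\begin{thmintro}\label{t:A}
Given $\alpha>1$, let $\beta:=\alpha\sqrt{(\alpha^{n-2}+\alpha^{2-n})/2}$. Then, for all $k\neq0$,
$$\frac{|k|}{\beta-\beta^{-1}}\ \leq\ N_\alpha(S_k)\ \leq\ \left\lceil\frac{|k|}{\alpha-\alpha^{-1}}\right\rceil.$$
The lower bound holds for every homeomorphism that coincides with $S_k$ near the origin.
\end{thmintro}

The quotient of the two bounds tends to $1$ as $\alpha\to1$, so that $N_\alpha(S_k)\sim|k|/(2\log\alpha)$.

The most natural way to produce factors is to cut a flow into short pieces. By a {\em Lipschitz field} we mean a Borel time-dependent vector field $(v_s)_{s\in[0,1]}$ on $\R^n$ such that $|v_s(0)|+\Lip(v_s)$ is integrable in $s$. The {\em length} of a homeomorphism $f$ is
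$$\ell(f):=\inf\int_0^1\Lip(v_s)\,ds\ \in[0,\infty],$$
where the infimum is taken over the Lipschitz fields whose time-1 map is $f$. In the plane, $\ell(s_k)=\infty$ for the simple reason that a flow of finite length turns every segment by a bounded angle. In space this argument breaks down, but we show in \S\ref{section-flows} that the conclusion survives for $S_k$.

\begin{thmintro}\label{t:B}
Let $f$ be a homeomorphism of $\R^n$ that coincides with $S_k$ near the origin, where $k\neq0$. Then $\ell(f)=\infty$. Equivalently, $f$ is not a finite composition of maps $g$ satisfying $\Lip(g-\id)<1$.
\end{thmintro}

Two consequences are given in the same section. There are smooth diffeomorphisms of the ball with distortion arbitrarily close to $1$ and arbitrarily large length (Corollary \ref{c:smooth}). Moreover, the general factorization problem has a negative answer if $\R^n$ is endowed with the $p$-norm for any $p\neq2$ (Corollary \ref{c:norms}).

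Our last result, proved in \S\ref{section-radial}, shows that the radial spiral behaves in the opposite way. For it, the Freedman--He phenomenon disappears altogether, and the obvious lower bound gives the right order of growth.

\begin{thmintro}\label{t:C}
There is a constant $C$, depending only on $n\geq3$, such that $\ell(R_k)\leq C\log(2+|k|)$ for all $k$. Consequently, for all $\alpha>1$ and $k\neq 0$,
$$\frac{\log|k|}{\log\alpha}\ \leq\ N_\alpha(R_k)\ \leq\ 1+C\,\frac{\log(2+|k|)}{\log\alpha}.$$
\end{thmintro}

The reasons for this dichotomy are the following:

\vspace{0.1cm}

\noindent -- The factors of $S_k$ may bend the axis, but near almost every point of it they keep it straight at all small scales. At those scales, the number of turns per unit of $\log|z|$ makes sense, and it is additive under composition.

\vspace{0.1cm}

\noindent -- The turns of $R_k$ can be cancelled in pairs, since $\pi_1(\mathrm{SO}(n))=\Z/2\Z$. What is left are oscillations of bounded amplitude and frequency $k$, and a hyperbolic map creates these in about $\log |k|$ steps.

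\vspace{0.1cm}

We stress that both spirals do factor into maps of small Euclidean distortion, so our results do not decide whether all bi-Lipschitz homeomorphisms do. We return to this in the last section, along with two more specific questions.


\section{Some general (metric) facts}

\subsection{Twist maps and flows}

For $\kappa\in\R$, let $\sigma(\kappa)\geq1$ be defined by $\sigma-\sigma^{-1}=|\kappa|$. This is an even Lipschitz function, increasing in $|\kappa|$. It is the operator norm of the shear $\left(\begin{smallmatrix}1&0\\ \kappa&1\end{smallmatrix}\right)$, since this matrix has determinant $1$ and the squares of its entries add up to $2+\kappa^2$. We write $r:=|z|$, and we let
$$\mathcal{H}:=\{(r,t): r>0\}\subset\R^{n-1}.$$

\begin{lem}\label{l:shear}
Let $\psi:\mathcal H\to\R$ be locally Lipschitz, with $r|\nabla\psi|\leq\kappa$. Then the map $F_\psi(z,t):=(z\,e^{i\psi(|z|,t)},t)$, extended by the identity on $\Lambda$, preserves volume and is $\sigma(\kappa)$-bi-Lipschitz.
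\end{lem}

\begin{proof}
Let $e_\theta:=(iz/|z|,0)$. Up to a rotation, the differential of $F_\psi$ is $w\mapsto w+\langle r\nabla\psi,w\rangle e_\theta$. Since $\nabla\psi\perp e_\theta$, this is a shear of size $r|\nabla\psi|$. The same applies to $F_\psi^{-1}=F_{-\psi}$, and both maps are continuous along $\Lambda$.
\end{proof}

This computation shows that $S_k$ and $R_k$ have distortion exactly $\sigma(k)>|k|$, which gives the lower bound in Theorem \ref{t:C}. Since $S_k=(S_{k/N})^N$, it also gives the upper bound in Theorem \ref{t:A}.

Concatenating and reversing flows, we see that $\ell(fg)\leq\ell(f)+\ell(g)$ and $\ell(f^{-1})=\ell(f)$. Moreover, $\ell$ is invariant under conjugacy by isometries, and it is finite on linear maps of positive determinant. Lengths and factorizations are related as follows.

\begin{lem}\label{l:flows}
If $\ell(f)<N\log\alpha$, then $f$ is a composition of $N$ homeomorphisms $g$ that are $\alpha$-bi-Lipschitz and satisfy $\Lip(g-\id)\leq\alpha-1$. Conversely, if $\Lip(g-\id)<1$, then $\ell(g)<\infty$.
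\end{lem}

\begin{proof}
Choose a field with $\int_0^1\Lip(v_s)\,ds<N\log\alpha$, cut $[0,1]$ into $N$ intervals on which this integral is at most $\log\alpha$, and apply Gronwall's inequality. For the converse, let $\varepsilon:=\Lip(g-\id)$. The maps $g_s:=\id+s(g-\id)$ are homeomorphisms with $\Lip(g_s^{-1})\leq1/(1-\varepsilon)$. They form the flow of $v_s:=(g-\id)\circ g_s^{-1}$, and $\Lip(v_s)\leq\varepsilon/(1-\varepsilon)$.
\end{proof}

In particular, the two assertions of Theorem \ref{t:B} are indeed equivalent.

\subsection{Straightening the axis}

The next lemma is the starting point for both Theorems \ref{t:A} and \ref{t:B}.

\begin{lem}\label{l:straight}
Let $g_1,\ldots,g_N$ be bi-Lipschitz homeomorphisms of $\R^n$ such that $g_N\cdots g_1=S_k$ near the origin, with $k\neq0$. Then there exist bi-Lipschitz homeomorphisms
$$\hat f_0=\id,\quad \hat f_1,\quad \ldots,\quad \hat f_N=S_k$$
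of $\R^n$ whose restrictions to $\Lambda$ are linear, and such that each $\hat g_j:=\hat f_j\hat f_{j-1}^{-1}$ has distortion at most that of $g_j$ and satisfies $\Lip(\hat g_j-\id)\leq\Lip(g_j-\id)$.
\end{lem}

\begin{proof}
Let $f_j:=g_j\cdots g_1$. By Rademacher's theorem applied on $\Lambda$, there is a point $x_0\in\Lambda$ near which $f_N=S_k$, and at which all the restrictions $f_j|_\Lambda$ are differentiable. Let $c_m:=e^{2\pi m/|k|}$ and
$$f_{j,m}(x):=c_m\big(f_j(x_0+x/c_m)-f_j(x_0)\big).$$
These maps fix the origin and are uniformly bi-Lipschitz. Along a subsequence, each $f_{j,m}$ converges locally uniformly to a bi-Lipschitz embedding $\hat f_j:\R^n\to\R^n$. Its image is closed, and it is open by invariance of domain, so $\hat f_j$ is onto. On $\Lambda$, it equals the differential of $f_j|_\Lambda$ at $x_0$. By the choice of $c_m$, the rescaling leaves $S_k$ unchanged, hence $\hat f_N=S_k$.

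Finally, set $\Delta_j:=f_j(x)-f_j(y)$. The map $g_j$ is $\alpha$-bi-Lipschitz (resp. satisfies $\Lip(g_j-\id)\leq\varepsilon$) if and only if, for all $x,y$,
$$\alpha^{-1}|\Delta_{j-1}|\leq|\Delta_j|\leq\alpha|\Delta_{j-1}| \qquad\big(\mbox{resp. }\ |\Delta_j-\Delta_{j-1}|\leq\varepsilon|\Delta_{j-1}|\big).$$
These inequalities are preserved under rescaling and pass to the limit.
\end{proof}

\begin{rem}
The proof only uses the germs of the $f_j$ at $x_0$. Therefore, the lower bound in Theorem \ref{t:A} also holds for factors that are merely $\alpha$-bi-Lipschitz embeddings of open sets.
\end{rem}


\section{On the rate of twisting around the axis}\label{section-twist}

In this section we prove Theorem \ref{t:A}. We first attach to each map that is linear on the axis a mean rate of twisting, and then we bound this rate in terms of the distortion.

\subsection{The mean twist and its additivity}

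We say that a bi-Lipschitz homeomorphism $g$ of $\R^n$ is {\em adapted} if $g(0,t)=(0,At)$ for some $A=A_g\in\mathrm{GL}(n-2,\R)$, and $g$ acts trivially on $\pi_1(\R^n\setminus\Lambda)=\Z$. Adapted maps form a group.

Let $g$ be adapted and $\alpha$-bi-Lipschitz, and write $g(z,t)=(Z,T)$. Since $g(\Lambda)=\Lambda$ and $|z|$ is the distance to $\Lambda$, we have
\begin{equation}\label{eq:basic}
\alpha^{-1}|z|\leq|Z|\leq\alpha|z|, \qquad |T-At|\leq\alpha|z|.
\end{equation}
The map $Z/z:\R^n\setminus\Lambda\to\C^*$ is trivial on the fundamental group, so it has a continuous logarithm:
$$Z=z\,e^{\,b+i\varphi}.$$
The functions $b$ and $\varphi=\varphi_g$ are real-valued and locally Lipschitz, and $\varphi$ is unique up to an additive constant. By (\ref{eq:basic}),
\begin{equation}\label{eq:gradient}
|b|\leq\log\alpha, \qquad |\nabla\varphi|\leq\frac{\alpha^2+1}{|z|}.
\end{equation}

We use the coordinates $z=e^{\rho+i\theta}$ and the measure $d\mu:=d\rho\,d\theta\,dt=|z|^{-2}dx$. Given a parallelotope $Q\subset\R^{n-2}$ and $M\geq1$, let
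$$D_M(Q):=\{(z,t):\ e^{-M}\leq|z|\leq1,\ t\in Q\},$$
so that $\mu(D_M(Q))=2\pi M|Q|$. Denoting by $\langle\,\cdot\,\rangle$ the $\mu$-average over this set, we define the {\em mean twist} of $g$ as
$$\tau_M(g,Q):=\langle\partial_\rho\varphi\rangle.$$
For instance, $\tau_M(S_k,Q)=k$. By (\ref{eq:gradient}), the mean twist is bounded in $M$. Until the end of this section, the constants in $O(\cdot)$ may depend on the maps and on $Q$, but never on $M$.

\begin{lem}\label{l:additive}
If $g$ and $h$ are adapted, then
$$\tau_M(hg,Q)=\tau_M(h,A_gQ)+\tau_M(g,Q)+O(1/M).$$
In particular, $\tau_M(g^{-1},A_gQ)=-\tau_M(g,Q)+O(1/M)$.
\end{lem}

\begin{proof}
The function $\varphi_g$ is bounded on $\{|z|=1\}\times Q$, and by (\ref{eq:gradient}) its oscillation on the circles centered on the axis is uniformly bounded. Integrating with respect to $\rho$, we thus get
\begin{equation}\label{eq:bottom}
\tau_M(g,Q)=-\frac{1}{M|Q|}\int_Q\varphi_g(e^{-M},t)\,dt+O(1/M).
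\end{equation}
We may take $\varphi_{hg}=\varphi_h\circ g+\varphi_g$. By (\ref{eq:basic}), the points $g(e^{-M},t)$ and $(e^{-M},A_gt)$ are joined by a path of length $O(e^{-M})$ that stays at distance at least $e^{-M}/\alpha$ from $\Lambda$: follow a radius, then an arc of circle, and then a segment parallel to $\Lambda$. Hence, by (\ref{eq:gradient}) for $h$,
$$\varphi_{hg}(e^{-M},t)=\varphi_h(e^{-M},A_gt)+\varphi_g(e^{-M},t)+O(1).$$
It remains to average over $Q$ and to apply (\ref{eq:bottom}) to each of the three maps.
\end{proof}

We will also need to know that $g$ almost carries one averaging domain onto another.

\begin{lem}\label{l:domains}
If $g$ is adapted, then the symmetric difference between $g(D_M(Q))$ and $D_M(A_gQ)$ has $\mu$-measure $O(1)$.
\end{lem}

\begin{proof}
Let $(Z,T)$ lie in this symmetric difference. By (\ref{eq:basic}), we have $|Z|\leq\alpha$, and $T$ lies in a bounded set that does not depend on $M$. Again by (\ref{eq:basic}), either $\log|Z|$ is within $\log\alpha$ of $0$ or of $-M$, or $T$ is within $\alpha^2|Z|$ of the boundary of $A_gQ$. The points of the first kind form a set of measure $O(1)$. Those of the second kind form a set of measure at most $\int_{-\infty}^{\log\alpha}O(e^\rho)\,d\rho=O(1)$.
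\end{proof}

\subsection{A bound for the mean twist}

What follows is a version of the classical length-area method. The point is to apply it to both $g$ and $g^{-1}$, so that the stretching along the axis cancels out to first order.

\begin{prop}\label{p:twist}
If $g$ is adapted and $\alpha$-bi-Lipschitz, and $\beta$ is as in Theorem \ref{t:A}, then for every $Q$,
$$\limsup_{M\to\infty}|\tau_M(g,Q)|\leq\beta-\beta^{-1}.$$
\end{prop}

\begin{proof}
Let $\lambda_1\geq\cdots\geq\lambda_n$ be the singular values of $Dg$. They are defined almost everywhere and lie in $[\alpha^{-1},\alpha]$. Set
$$m:=\lambda_2\cdots\lambda_{n-1},\qquad J:=\lambda_1m\lambda_n,\qquad c:=\frac{|z|}{|Z|},\qquad a:=|\det A_g|,$$
and write $\tau:=\tau_M(g,Q)$.

Consider the differential of $\log Z=(\rho+b)+i(\theta+\varphi)$ with respect to $(\rho,\theta)$, namely
$$\begin{pmatrix}1+\partial_\rho b&\partial_\theta b\\ \partial_\rho\varphi&1+\partial_\theta\varphi\end{pmatrix}.$$
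By the chain rule, its operator norm is at most $c\lambda_1$. The derivatives with respect to $\theta$ have zero average, and $\langle\partial_\rho b\rangle=O(1/M)$ because $b$ is bounded. The average of the matrix is therefore $\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)+O(1/M)$. By convexity of the norm,
\begin{equation}\label{eq:forward}
\sigma(\tau)\leq\langle c\lambda_1\rangle+O(1/M).
\end{equation}

Next, notice that $g^*\mu=c^2J\,\mu$ and $\mu(D_M(A_gQ))=a\,\mu(D_M(Q))$. By Lemma \ref{l:domains}, the average of a bounded function $F$ over $D_M(A_gQ)$ equals
$$a^{-1}\langle(F\circ g)\,c^2J\rangle+O(1/M).$$
For $F=1$, this yields
\begin{equation}\label{eq:volume}
\langle c^2J\rangle=a+O(1/M).
\end{equation}
Now apply (\ref{eq:forward}) to $g^{-1}$ and $A_gQ$. At the point $g(x)$, the integrand is the value of $1/(c\lambda_n)$ at $x$. By Lemma \ref{l:additive}, the mean twist is $-\tau+O(1/M)$. Hence,
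\begin{equation}\label{eq:backward}
\sigma(\tau)\leq a^{-1}\langle c\lambda_1m\rangle+O(1/M).
\end{equation}

Since $\lambda_1/\lambda_n\leq\alpha^2$, we have the pointwise inequalities
$$c\lambda_1\leq\alpha\,(c^2J)^{1/2}m^{-1/2} \qquad\mbox{ and }\qquad c\lambda_1m\leq\alpha\,(c^2J)^{1/2}m^{1/2}.$$
Multiplying (\ref{eq:forward}) by (\ref{eq:backward}), and using the Cauchy--Schwarz inequality and (\ref{eq:volume}), we obtain
$$\sigma(\tau)^2\leq\alpha^2\sqrt{\langle m\rangle\langle m^{-1}\rangle}+O(1/M)\leq\alpha^2\left\langle\frac{m+m^{-1}}{2}\right\rangle+O(1/M).$$
As $\alpha^{2-n}\leq m\leq\alpha^{n-2}$, the last expression is at most $\beta^2+O(1/M)$. Since $|\tau|=\sigma(\tau)-\sigma(\tau)^{-1}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Only the lower bound remains. Assume that a composition of $N$ homeomorphisms that are $\alpha$-bi-Lipschitz coincides with $S_k$ near the origin, and let $\hat f_0,\ldots,\hat f_N$ be given by Lemma \ref{l:straight}. Choose orthogonal maps $P_j$ sending the subspace $\hat f_j(\Lambda)$ onto $\Lambda$. Composing $P_j$ with $(z,t)\mapsto(\bar z,t)$ if necessary, we may assume that $P_j\hat f_j$ is adapted. We may also take $P_0=P_N=\id$.

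The maps $h_j:=P_j\hat g_jP_{j-1}^{-1}$ are then adapted and $\alpha$-bi-Lipschitz, and $h_N\cdots h_1=S_k$. Let $Q_0$ be the unit cube, and $Q_j:=A_{h_j}Q_{j-1}$. By Lemma \ref{l:additive},
$$k=\tau_M(S_k,Q_0)=\sum_{j=1}^N\tau_M(h_j,Q_{j-1})+O(1/M).$$
Letting $M\to\infty$ and using Proposition \ref{p:twist}, we conclude that $|k|\leq N(\beta-\beta^{-1})$.
\end{proof}

\begin{rem}
For $n=2$, there is no variable $t$, the product $m$ is empty, and $\beta=\alpha$. The argument then gives back the optimal planar bound of \cite{AIPS}.
\end{rem}


\section{Non-existence of Lipschitz isotopies}\label{section-flows}

A map of small distortion can twist slowly around the axis. We next use the fact that a map that preserves the axis and is Lipschitz-close to the identity can only twist by a bounded angle.

\begin{proof}[Proof of Theorem \ref{t:B}]
Fix $0<\varepsilon\leq1/4$ with the following property: if $E\subset\R^n$ is a subspace of dimension $n-2$ and $B:E\to\R^n$ is a linear map within $\varepsilon$ of the inclusion, then there is an orthogonal map $O$ with $O(B(E))=E$ and $\|O-\id\|\leq1/4$. Such an $\varepsilon$ exists because the orthogonal group acts transitively on the Grassmannian, with open orbit maps.

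Assume $\ell(f)<\infty$. By Lemma \ref{l:flows}, we have $f=g_N\cdots g_1$ with $\Lip(g_j-\id)\leq\varepsilon$. Apply Lemma \ref{l:straight}, and let $\Lambda_j:=\hat f_j(\Lambda)$. The map $\hat g_j$ is linear on $\Lambda_{j-1}$ and sends it onto $\Lambda_j$. Hence there is an orthogonal map $O_j$ with $O_j(\Lambda_j)=\Lambda_{j-1}$ and $\|O_j-\id\|\leq1/4$. Set $P_0:=\id$, $P_j:=O_1\cdots O_j$ and
$$h_j:=P_j\,\hat g_j\,P_{j-1}^{-1}=P_{j-1}\,(O_j\hat g_j)\,P_{j-1}^{-1}.$$
Each $h_j$ preserves $\Lambda$ and satisfies $\Lip(h_j-\id)\leq1/2$. Moreover, $h_N\cdots h_1=P_NS_k$.

Write $h_j(z,t)=(Z,T)$. The function $Z-z$ is $\frac12$-Lipschitz and vanishes on $\Lambda$, so that $|Z/z-1|\leq1/2$. Thus $Z/z$ has a {\em bounded} continuous logarithm on $\R^n\setminus\Lambda$. This property is stable under composition, so it holds for $P_NS_k$. However, $P_N$ preserves $\Lambda$, hence it acts on $\C$ as a rotation or a reflection. Along the ray $\{(r,0):r>0\}$, the quotient $Z/z$ for $P_NS_k$ is therefore a constant times $e^{\pm ik\log r}$, which has no bounded continuous logarithm. This is a contradiction.
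\end{proof}

Although the spiral is singular, the obstruction is also felt by smooth maps.

\begin{cor}\label{c:smooth}
For every $L>1$, there is a sequence of volume-preserving $C^\infty$ diffeomorphisms of $\R^n$, supported in the unit ball and $L$-bi-Lipschitz, whose lengths are finite but tend to infinity.
\end{cor}

\begin{proof}
Fix $k>0$ such that $\sigma(2k)\leq L$, and let $a(t):=\min\{\frac14,\max\{0,\frac12-|t|\}\}$. For $0\leq\delta<1/4$, let
$$\psi_\delta(r,t):=k\log\max\{r,\delta\}-k\log\max\{r,\delta,a(t)\}.$$
This function vanishes unless $a(t)>\max\{r,\delta\}$, and it satisfies $\max\{r,\delta\}\,|\nabla\psi_\delta|\leq\sqrt2\,k$. For $\delta>0$, view it as a function on $\R^n$, and convolve it with a radial mollifier of radius $\delta/4$. The result is a smooth function $\tilde\psi_\delta$ that depends only on $(r,t)$, is supported in the unit ball, and satisfies $r|\nabla\tilde\psi_\delta|\leq2k$. By Lemma \ref{l:shear}, the diffeomorphism $F_{\tilde\psi_\delta}$ preserves volume and is $L$-bi-Lipschitz. It has finite length, being the time-1 map of the field $\tilde\psi_\delta\cdot(iz,0)$. As $\delta\to0$, it converges pointwise to $F_{\psi_0}$.

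Suppose that the lengths stay bounded along a sequence $\delta\to0$. By Lemma \ref{l:flows}, the corresponding maps are compositions of a fixed number of maps $g$ with $\Lip(g-\id)\leq1/2$. Inserting translations, we may assume that all these factors fix the origin. By the Arzel\`a--Ascoli theorem, $F_{\psi_0}$ has a factorization of the same kind, so $\ell(F_{\psi_0})<\infty$. But near the origin, $F_{\psi_0}$ is $S_k$ followed by a rotation, which contradicts Theorem \ref{t:B}.
\end{proof}

\begin{cor}\label{c:norms}
Endow $\R^n$ with a norm whose group $G$ of linear isometries is finite, such as the $p$-norm for $p\neq2$. Then there exists $\alpha>1$ such that no $S_k$ with $k\neq0$ is a composition of homeomorphisms that are $\alpha$-bi-Lipschitz for this norm.
\end{cor}

\begin{proof}
Fix a small $\eta>0$. By the Arzel\`a--Ascoli and Mazur--Ulam theorems, if $\alpha$ is close enough to $1$, then every homeomorphism that fixes the origin and is $\alpha$-bi-Lipschitz for the given norm lies within $\eta$ of some $W\in G$ on the Euclidean unit ball. For small $\eta$, this $W$ is unique.

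Given an $\alpha$-bi-Lipschitz homeomorphism $g$, apply this to the maps $y\mapsto(g(x+sy)-g(x))/s$. The sets of parameters $(x,s)\in\R^n\times(0,\infty)$ that correspond to the different elements of $G$ are closed and disjoint. By connectedness, a single $W$ works for all $(x,s)$, which implies $\Lip(g-W)\leq\eta$.

If $\eta$ is small enough in terms of $G$, it follows that every composition of such maps can be written as $Wh_N\cdots h_1$, with $W\in G$ and $\Lip(h_j-\id)<1$. If this composition were $S_k$, then $W$ would preserve orientation, and $S_k$ would have finite length.
\end{proof}


\section{Existence of short factorizations for the radial spiral}\label{section-radial}

We now prove Theorem \ref{t:C}. By Lemma \ref{l:flows}, it suffices to establish the bound on $\ell(R_k)$. As in the study of distortion elements in transformation groups (see \cite{CF}), the exponential gain will come from conjugating by the powers of a fixed map. In this section, $C$ denotes constants that may depend on $n$ and on the auxiliary periodic functions, but not on the frequencies $k,\nu,\omega$.

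\subsection{From turns to bounded oscillations}

Identify the point $e^{i\theta}$ of the circle with the line of angle $\theta/2$ in $\R^2$. Then $\mathrm{SL}(2,\R)$ acts smoothly on the circle, and the rotation matrix of angle $a$ acts as the rotation of angle $2a$. Given a smooth function $f:\mathcal H\to\R$, let
$$U_f(re^{i\theta},t):=\left(r\cdot\Big[\begin{pmatrix}1&f(r,t)\\0&1\end{pmatrix}e^{i\theta}\Big],\ t\right).$$
Extended by the identity on $\Lambda$, this is a homeomorphism of $\R^n$. Clearly, $U_{f+f'}=U_fU_{f'}$. Theorem \ref{t:C} will follow from the next proposition.

\begin{prop}\label{p:waves}
Let $v:\R/\Z\to\R$ be smooth. For $\nu\in\R$, define $f_\nu:\mathcal H\to\R$ by $f_\nu(q):=v(\nu\log|q|)$. Then $\ell(U_{f_\nu})\leq C\log(2+|\nu|)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:C} from Proposition \ref{p:waves}]
For $s\in\R/\Z$, let $\gamma(s)\in\mathrm{SO}(n)$ be the rotation $(z,t)\mapsto(e^{4\pi is}z,t)$. Letting $\nu:=k/4\pi$, we have
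$$R_k(x)=\gamma(\nu\log|x|)\,x.$$
Since $n\geq3$ and $\gamma$ makes two full turns, this loop is null-homotopic (this is Dirac's belt trick). Cutting a smooth null-homotopy into short steps, we write $\gamma$ as a pointwise product of smooth loops that stay as close to the identity as we wish. Near the identity, every element of $\mathrm{SO}(n)$ is a product of rotations in the coordinate planes, with small angles that depend smoothly on the element. Thus $\gamma(s)$ is a product of finitely many rotations in coordinate planes, whose angles are smooth functions $u:\R/\Z\to[-1,1]$. None of this depends on $k$.

As rotations preserve $|x|$, it follows that $R_k$ is a composition of a fixed number of maps, each of which is orthogonally conjugate to one of the form
\begin{equation}\label{eq:bounded}
(z,t)\mapsto\big(z\,e^{iu(\nu\log|x|)},\,t\big).
\end{equation}
Now use the identity
$$\begin{pmatrix}\cos a&-\sin a\\ \sin a&\cos a\end{pmatrix}=\begin{pmatrix}1&-\tan\frac a2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \sin a&1\end{pmatrix}\begin{pmatrix}1&-\tan\frac a2\\0&1\end{pmatrix}$$
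with $a=u/2$. The middle matrix is conjugate to $\left(\begin{smallmatrix}1&-\sin a\\0&1\end{smallmatrix}\right)$ by the rotation matrix of angle $\pi/2$, which acts on the circle as $e^{i\theta}\mapsto-e^{i\theta}$. Since $|x|=|(r,t)|$, the map (\ref{eq:bounded}) is a composition of three maps, each orthogonally conjugate to some $U_{f_\nu}$ with $v=-\tan(u/4)$ or $v=-\sin(u/2)$. The subadditivity of $\ell$ finishes the proof.
\end{proof}

To prove Proposition \ref{p:waves}, we will build $f_\nu$ from slowly varying functions by operations that cost little length. For a function on $\mathcal H$, let $\|f\|:=\sup\,(|f|+r|\nabla f|)$.

\begin{lem}\label{l:rules}
Let $f$ and $\chi$ be smooth functions on $\mathcal H$, with $\chi\geq0$.

\vspace{0.1cm}

\noindent{\rm (i)} One has $\ell(U_f)\leq C\|f\|$.

\vspace{0.1cm}

\noindent{\rm (ii)} One has $\ell(U_{\chi f})\leq2\,\ell(U_f)+C\|\chi\|$.

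\vspace{0.1cm}

\noindent{\rm (iii)} If $H$ is the time-1 map of a time-dependent vector field $X$ on $\mathcal H$ with $|X|\leq Kr$ and $|DX|\leq K$, then $\ell(U_{f\circ H})\leq\ell(U_f)+CK$.
\end{lem}

\begin{proof}
(i) The map $U_f$ is the time-1 map of the field $r f(r,t)\,Y(\theta)\,e_\theta$, where $Y$ is a fixed smooth function on the circle. This field extends continuously by $0$ on $\Lambda$, and off $\Lambda$ its differential is bounded by $C\|f\|$.

(ii) Let $h:=\log(1+\chi)$, so that $\|h\|\leq\|\chi\|$. Define a homeomorphism $V$ in the same way as $U_f$, but using the matrix $\mathrm{diag}(e^{h/2},e^{-h/2})$. As in (i), we have $\ell(V)\leq C\|\chi\|$. Moreover, $VU_fV^{-1}=U_{(1+\chi)f}$, hence $U_{\chi f}=VU_fV^{-1}U_f^{-1}$.

(iii) Write $X=(X_r,X_t)$, and lift it to the field $(X_r\,z/|z|,\,X_t)$ on $\R^n\setminus\Lambda$. This extends continuously by $0$ on $\Lambda$ and is $CK$-Lipschitz. Its time-1 map $\hat H$ preserves $\theta$ and acts as $H$ on $(r,t)$. Therefore, $U_{f\circ H}=\hat H^{-1}U_f\hat H$.
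\end{proof}

\subsection{High frequencies in logarithmic time}

The next lemma uses that $\mathcal H$ has dimension at least $2$. Its proof transfers a hyperbolic automorphism of the torus to the plane through the quotient by $-\id$, a device familiar from the work of Katok \cite{katok}.

\begin{lem}\label{l:local}
There exists $K_0\geq1$ with the following property. Let $v:\R/\Z\to\R$ be smooth. For all real numbers $\omega$ and $c$, one can write
$$v(\omega y_1+c)=\phi_1(H_1(y))+\phi_2(H_2(y))\qquad\mbox{for all } y\in\R^{n-1} \mbox{ with } |y|\leq1,$$
where each $\phi_a$ is a smooth function of $C^1$ norm at most $C$, and each $H_a$ is the time-1 map of a time-dependent smooth vector field of $C^1$ norm at most $C\log(2+|\omega|)$. These functions and fields are supported in the open ball of radius $K_0$, and $C$ does not depend on $\omega$ or $c$.
\end{lem}

\begin{proof}
Let $b_j$ be the coefficient of $\sin(2\pi js)$ in the Fourier series of $v$. Since $|\sin(2\pi j\sqrt2)|$ is bounded from below by a positive constant times $1/j$, the series
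$$v_2(s):=\sum_{j\geq1}\frac{b_j}{\sin(2\pi j\sqrt2)}\cos(2\pi js)$$
defines a smooth even function. The function $v_1(s):=v(s)-v_2(s-\sqrt2)$ has no sine terms, so it is also even. It hence suffices to treat an even $v$, using a single term $\phi\circ H$. We may assume $|\omega|>1$, as otherwise we can take $H=\id$. We may also assume $n-1=2$: in higher dimension, multiply the planar function and field by a cutoff in the remaining variables that equals $1$ on their unit ball.

Consider the automorphism $A:=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ of $\R^2/\Z^2$. It commutes with $-\id$, and it fixes each of the four fixed points of $-\id$. Replace each of these points by its circle of oriented directions, and take the quotient by $-\id$, which now acts freely. We obtain a compact surface $\Sigma$, which is a sphere with four holes. The map $A$ induces a diffeomorphism of $\Sigma$ that preserves the orientation and each boundary circle. Since $v$ is even, $(x_1,x_2)\mapsto v(x_1)$ induces a smooth function on $\Sigma$.

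Choose a point $x_0$ of the torus and $0<\delta\leq1$ so that $y\mapsto x_0+\delta y$ induces an embedding of the disk $\{|y|\leq3\}$ into the interior of $\Sigma$. By the disk theorem, we can embed $\Sigma$ in $\R^2$ in such a way that this chart becomes the identity. Extend the function above to a smooth compactly supported function $\phi$ on $\R^2$. Extend the diffeomorphism, over the three holes and an outer collar, to a compactly supported diffeomorphism $G$ of $\R^2$. The group of such diffeomorphisms is connected \cite{smale}, so $G$ is the time-1 map of a compactly supported, time-dependent smooth vector field.

Since $G$ preserves $\Sigma$ and $A$ is symmetric, for all $m\geq0$ and $|y|\leq3$ we have
$$\phi(G^m(y))=v(\langle\xi_m,y\rangle+c_m),\qquad\mbox{where }\ \xi_m:=\delta A^m(1,0)$$
and $c_m$ is a constant. Notice that $|\xi_m|\geq5^m\delta$ and $|\xi_{m+1}|\leq6|\xi_m|$. Let $m$ be the least integer such that $|\xi_m|\geq|\omega|$. Then $1\leq m\leq C\log(2+|\omega|)$ and $|\xi_m|\leq6|\omega|$. There is thus an orientation-preserving similarity $B$, of ratio $|\omega|/|\xi_m|\in[\frac16,1]$ and with $|B(0)|\leq1/|\xi_m|\leq1$, such that
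$$\langle\xi_m,B(y)\rangle+c_m\equiv\omega y_1+c\pmod1.$$
Join $\id$ to $B$ by interpolating linearly the ratio, the angle and the image of the origin. Along this path, the unit disk stays within the disk of radius $2$. Cutting off the generating field, we get a field of bounded $C^1$ norm, supported in $\{|y|\leq3\}$, whose time-1 map $\tilde B$ equals $B$ on the unit disk.

The map $H:=G^m\tilde B$ satisfies $\phi(H(y))=v(\omega y_1+c)$ for $|y|\leq1$. It is obtained by running $m+1$ fields of bounded $C^1$ norm one after the other, all supported in a fixed ball. Doing this in unit time multiplies the norms by $m+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:waves}]
We apply the previous lemma simultaneously on the balls of a Whitney covering of $\mathcal H$.

For $p\in\mathcal H$, let $r_p\leq|p|$ be its first coordinate, and let $V_p$ be the open ball of center $p$ and radius $r_p/20$. Denote by $\pi_p$ the orthogonal projection onto $p^\perp\simeq\R^{n-2}$. Fix $\eta:=1/(40K_0)$, and define on $V_p$ the chart
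$$\kappa_p(q):=\frac{1}{\eta\,r_p}\left(|p|\log\frac{|q|}{|p|},\ \pi_p(q-p)\right).$$
The gradient of $|p|\log|q|$ differs from $p/|p|$ by a vector of norm $|q-p|/|q|\leq1/19$. Hence $\eta\,r_p\,D\kappa_p$ stays within $1/19$ of a fixed isometry. It follows that $\kappa_p$ is a diffeomorphism onto a set containing the ball of radius $K_0$, and that it sends the ball $V_p'$ of center $p$ and radius $\eta\,r_p/2$ into the unit ball. We also have $|D^2\kappa_p|\leq C/r_p^2$. In the coordinate $y=\kappa_p(q)$, the function $f_\nu$ is exactly a plane wave:
$$f_\nu(q)=v(\omega_p\,y_1+\nu\log|p|),\qquad\mbox{with }\ |\omega_p|=|\nu|\,\eta\,r_p/|p|\leq|\nu|.$$

Let $\mathcal P\subset\mathcal H$ be a maximal $(\eta/10)$-separated set for the hyperbolic metric $|dq|/r$. The balls of center $p\in\mathcal P$ and Euclidean radius $\eta\,r_p/4$ cover $\mathcal H$, and each $V_p$ meets a bounded number of the others. Hence there is a smooth partition of unity $(\chi_p)_{p\in\mathcal P}$ with $\chi_p$ supported in $V_p'$ and $\|\chi_p\|\leq C$. Moreover, $\mathcal P$ splits into finitely many classes, in each of which the balls $V_p$ are pairwise disjoint.

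Fix one such class, and let $\chi$ be the sum of the corresponding functions $\chi_p$. For each $p$ in the class, apply Lemma \ref{l:local} to the plane wave above, pull back the resulting functions and fields by $\kappa_p$, and extend them by $0$ outside $V_p$. Now add them over $p$. Since the supports are disjoint, we obtain functions $\Phi_1,\Phi_2$ and fields $X_1,X_2$ on $\mathcal H$ such that
$$\|\Phi_a\|\leq C,\qquad \frac{|X_a|}{r}+|DX_a|\leq C\log(2+|\nu|).$$
If $H_a$ denotes the time-1 map of $X_a$, then $f_\nu=\Phi_1\circ H_1+\Phi_2\circ H_2$ on the support of $\chi$. In other words,
$$\chi f_\nu=\chi\cdot(\Phi_1\circ H_1)+\chi\cdot(\Phi_2\circ H_2).$$
Applying (i), (iii) and (ii) of Lemma \ref{l:rules}, in this order, we get $\ell(U_{\chi f_\nu})\leq C\log(2+|\nu|)$. Finally, $U_{f_\nu}$ is the composition of the maps $U_{\chi f_\nu}$ over the classes, whose number depends only on $n$.
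\end{proof}

\begin{rem}
Any factorization of $R_k$ whose factors preserve the plane $\{t=0\}$ restricts to a factorization of $s_k$, so it has at least $|k|/(\alpha-\alpha^{-1})$ terms. In the construction above, this plane is left at the very first step, when the loop $\gamma$ is contracted.
\end{rem}


\section{Spirals and the factorization problem}

The only loss in the proof of Proposition \ref{p:twist}, compared with the planar case, comes from the variation of the intermediate singular values. We do not know whether a map can really take advantage of this.

\begin{qs}
Is $N_\alpha(S_k)$ equal to $\lceil|k|/(\alpha-\alpha^{-1})\rceil$ in every dimension~?
\end{qs}

The maps used in \S\ref{section-radial} distort volume, although $R_k$ does not.

\begin{qs}
Does Theorem \ref{t:C} remain true if the factors are required to preserve volume~?
\end{qs}

Finally, Theorem \ref{t:B} restricts the possible approaches to the general problem. In the proof of Fletcher and Markovic \cite{FM}, a compactly supported $C^1$ diffeomorphism is split into maps of $\R^n$ whose differentials are uniformly close to the identity. By Theorem \ref{t:B}, no factorization of this kind exists for general bi-Lipschitz maps of $\R^3$. By Corollary \ref{c:smooth}, even for smooth maps, the number of such factors cannot be bounded in terms of the distortion. Thus, if every bi-Lipschitz homeomorphism of $\R^3$ is a composition of maps of small Euclidean distortion, then the differentials of the factors must be allowed to rotate, as those of the spirals do.

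\end{document}
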